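\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\partial}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\ret}{\mathrm{ret}}

\begin{document}

\title{On the simultaneous realization of ruling polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Legendrian knot with rotation number zero has an $m$-graded ruling polynomial $R^m$ for every $m\geq 0$. Capovilla-Searle and Pan determined the possible values of $R^0$. We determine the possible values of the whole family $(R^m)_{m\neq 1}$: the elementary necessary conditions are sufficient. We then show that they are not sufficient once $m=1$ is included. If a linearized contact homology has lowest degree $-K<0$, then $R^K\neq R^0$. Consequently, if $R^1=R^0\neq0$, this polynomial has degree $\tb+1$ and no internal zeros. Finally, a link with irreducible augmentation variety has a monic graded ruling polynomial with no internal zeros.
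\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Capovilla-Searle and Pan \cite{CSP} proved that every polynomial in $z^2$ with non-negative integer coefficients is the graded ruling polynomial of a Legendrian knot in $\R^3_{std}$. The graded polynomial is the first of an infinite family of invariants $R^m_\La(z)$, $m\geq0$. We characterize the families $(R^m_\La)_{m\neq1}$ that occur, and construct a knot for each of them.

The ungraded polynomial $R^1_\La$ cannot be added to this characterization. We show that negative degree classes in linearized contact homology deform graded augmentations into ungraded ones, and so force the existence of additional rulings. The same methods give necessary conditions in a question from \cite{CSP} about irreducible augmentation varieties.

\subsection{Context}
Normal rulings were introduced by Chekanov and Pushkar \cite{CP} and by Fuchs \cite{Fuchs}. Let $\La$ be a Legendrian link with an integer Maslov potential. We attach two numbers to each normal ruling $\rho$:
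$$j(\rho)=|\pi_0(\La)|-\chi(\rho),\qquad d(\rho)=\gcd\{\text{degrees of the switches of }\rho\}\geq0 .$$
The ruling is \emph{$m$-graded} if $m$ divides $d(\rho)$, and \emph{graded} if $d(\rho)=0$. With the normalization of \cite{CSP}, the $m$-graded ruling polynomial is
$$R^m_\La(z)=\sum_{\rho\ m\text{-graded}}z^{j(\rho)} .$$
Each $R^m_\La$ is a Legendrian isotopy invariant \cite{CP}, and counts $m$-graded augmentations over finite fields \cite{NS,HR}. The polynomials $R^2_\La$ and $R^1_\La$ are coefficients of the HOMFLY-PT and Kauffman polynomials \cite{Ru}.

The geography of linearized contact homology was determined in \cite{MS,BST}, and that of $R^0_\La$ in \cite[Theorem 1.4]{CSP}. Since all the $R^m_\La$ count rulings of one front, they are not independent, and it is natural to ask for all relations among them.

\begin{question}\label{ques:family}
Which families of polynomials occur as the ruling polynomials $R^m_\La$ of a single Legendrian knot with rotation number zero?
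\end{question}

We also consider the following problem, which is \cite[Question 1.16]{CSP} and is related to the log-concavity conjecture of \cite{SXY}.

\begin{question}\label{ques:irr}
What does irreducibility of the augmentation variety imply about $R^0_\La$?
\end{question}

\subsection{Realizing all gradings other than one}
Write $\N=\{0,1,2,\dots\}$. For a knot, $j(\rho)$ is even, and a ruling with $j(\rho)=0$ is graded (Lemma~\ref{lem:necessary}). Sorting rulings by $d(\rho)$ gives necessary conditions on the $R^m_\La$. Away from $m=1$ there are no others.

\begin{theorem}\label{thm:main}
Let $(P^m)_{m=0,2,3,\dots}$ be a family of polynomials. There is a Legendrian knot $\La$ with rotation number zero and $R^m_\La=P^m$ for all $m\neq1$ if and only if
$$P^0=Q^0,\qquad P^m=Q^0+Q^m+Q^{2m}+Q^{3m}+\cdots\quad(m\geq2)$$
for some $Q^0\in\N[z^2]$ and $Q^2,Q^3,\ldots\in z^2\,\N[z^2]$, all but finitely many of which are zero.

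The number $\tb(\La)$ can be taken to be any sufficiently negative odd integer. If $R^2_\La$ is left unprescribed, it can be taken to be any odd integer.
\end{theorem}

The $Q^d$ are determined by the $P^m$ through M\"obius inversion. Keeping only $m=0$ recovers \cite[Theorem 1.4]{CSP}. Two other special cases follow at once, the first using \cite{Ru}.

\begin{corollary}
Let $P,P',P_1,\dots,P_k\in\N[z^2]$.
\begin{enumerate}
\item There is a Legendrian knot with graded ruling polynomial $P$, and with $P'$ as the coefficient of $a^{-\tb-1}$ in its HOMFLY-PT polynomial, if and only if $P'-P\in z^2\,\N[z^2]$.
\item Let $m_1,\dots,m_k\geq2$, with no $m_i$ dividing another. There is a Legendrian knot with rotation number zero and $R^{m_i}=P_i$ for all $i$ if and only if the $P_i$ have the same constant term.
\end{enumerate}
\end{corollary}

\subsection{Obstructions from linearized contact homology}
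One would like to remove the restriction $m\neq1$ from Theorem~\ref{thm:main}, and to prescribe $\tb$ freely. Both statements are false, for the following reason.

\begin{theorem}\label{thm:lch}
Let $\e$ be a graded augmentation of a Legendrian knot $\La$ with rotation number zero, over any field. Suppose that the lowest degree in which the linearized contact homology of $\e$ is nonzero is $-K<0$. Then $R^K_\La\neq R^0_\La$.
\end{theorem}

A polynomial in $z^2$ has \emph{no internal zeros} if the exponents of its nonzero terms are consecutive even integers.

\begin{theorem}\label{thm:gap}
Let $\La$ be a Legendrian knot with rotation number zero.
\begin{enumerate}
\item Suppose $R^m_\La=R^0_\La$ for all $m\geq2$. If $z^j$ occurs in $R^0_\La$ and $j<\tb(\La)+1$, then $z^{j+2}$ occurs in $R^0_\La$.
\item Suppose $R^1_\La=R^0_\La\neq0$. Then this polynomial has degree $\tb(\La)+1$ and no internal zeros.
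\end{enumerate}
\end{theorem}

For example, some knot has $R^m=1+z^4$ for all $m\neq1$, but no knot has $R^m=1+z^4$ for all $m$. A knot with $R^m=1$ for all $m\neq1$ has $\tb\leq-1$, with equality if also $R^1=1$.

\begin{remark}\label{rem:ungraded}
The proof of the ungraded realization theorem \cite[Theorem 1.9]{CSP} uses the assertion that the links constructed there have $R^1=R^0$. By Theorem~\ref{thm:gap} and Proposition~\ref{prop:join}, no link has this property if $R^0$ has an internal zero. The graded theorem of \cite{CSP} is unaffected. We do not claim that the ungraded statement is false, but it requires a different construction.
\end{remark}

\subsection{Irreducible augmentation varieties}
As in \cite{CSP}, the augmentation variety is the variety of graded augmentations over $\C$ modulo dg-homotopy. We give it the quotient Zariski topology.

\begin{theorem}\label{thm:irr}
If a Legendrian link has irreducible augmentation variety, then its graded ruling polynomial is monic and has no internal zeros.
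\end{theorem}

We do not know whether the converse realization statement holds, so Question~\ref{ques:irr} is answered only in part. We also do not characterize the families that include $R^1_\La$, and we do not treat nonzero rotation numbers.

\subsection{Outline}
Section~\ref{sec:background} collects what we need about rulings and augmentations. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:lch}, \ref{thm:gap} and \ref{thm:irr} are proved in Section~\ref{sec:obstruction}.

\section{Background}\label{sec:background}

\subsection{Fronts and rulings}
We read fronts from left to right and number the strands from top to bottom. A front is then a word in letters $l_k$, $\sigma_k$, $r_k$, denoting a left cusp, a crossing, and a right cusp of the strands $k$ and $k+1$.

Every front carries an integer Maslov potential $\mu$, which at each cusp is one larger on the upper strand than on the lower. The degree $|q|$ of a crossing $q$ is the potential of the strand that is higher to the left of $q$, minus that of the other strand. We orient strands of even potential to the right, so that $\tb=\sum_q(-1)^{|q|}-\#\{\text{right cusps}\}$.

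\begin{definition}
A \textbf{ruling} is a choice of perfect matching of the strands over each generic value of $x$, which changes only at cusps and crossings, according to the following rules.
\begin{enumerate}
\item The two strands of a cusp are matched, and the other pairs are unchanged.
\item At $\sigma_k$, the strands $k$ and $k+1$ are not matched. Either the matching is changed by the transposition $(k\ k{+}1)$, or it is unchanged and the crossing is a \textbf{switch}. A switch is allowed only if the pairs containing $k$ and $k+1$ are not interlaced.
\end{enumerate}
A crossing that is not a switch is a \textbf{return} if these two pairs are interlaced on its left, and a \textbf{departure} otherwise.
\end{definition}

Following a matched pair from a left cusp to a right cusp gives two \emph{companion paths}, which bound a \emph{ruling disk}. The Euler characteristic is $\chi(\rho)=\#\{\text{right cusps}\}-\#\{\text{switches}\}$. The next lemma is elementary; compare \cite{Kal}.

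\begin{lemma}\label{lem:necessary}
Let $\rho$ be a ruling of a knot with rotation number zero. Then $j(\rho)$ is even and non-negative, and if $j(\rho)=0$ then $d(\rho)=0$.
\end{lemma}

\begin{proof}
The graph with a vertex for each disk and an edge for each switch is connected, and its first Betti number is $j(\rho)$. The crossings that are not switches are the transverse intersections between boundaries of disks, so their number is even. Hence $\tb\equiv j(\rho)-1 \pmod 2$, and $\tb$ is odd because the rotation number is zero.

If the graph is a tree, we can label the lower and upper path of each disk by consecutive integers so that the two paths at every switch have the same label. The labels form a Maslov potential, so they differ from $\mu$ by a constant. All switches therefore have degree zero.
\end{proof}

Let $\dep_k$ and $\ret_k$ be the numbers of departures and returns of degree $k$. The following refines a count of Ng and Sabloff \cite{NS}.

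\begin{lemma}\label{lem:pairing}
The departures and returns of a graded ruling can be paired off so that a departure of degree $i$ is paired with a return of degree $i+1$ or $-i$. In particular, for every $k$,
\begin{equation}\label{eq:pairing}
\dep_k+\dep_{-k-1}=\ret_{k+1}+\ret_{-k}.
\end{equation}
\end{lemma}

\begin{proof}
The potential is constant along each path of a graded ruling. Two disks are interlaced over a union of intervals. Each interval begins at a departure and ends at a return, and we pair these two crossings. Over the interval, the four paths have potentials $a+1$, $a'+1$, $a$, $a'$ from top to bottom. Put $n=a-a'$. A crossing of two consecutive paths has degree $-n$ or $n-1$ if it begins the interval, and degree $n$ or $1-n$ if it ends it. All four combinations have the stated form.
\end{proof}

\subsection{Augmentations}\label{sec:aug}
Let $\F$ be an algebraically closed field. Put $\La$ in plat position with $N$ crossings and $c$ right cusps, and place a base point at each right cusp. The Legendrian contact dg-algebra \cite{Che} is generated by the crossings $q_1,\dots,q_N$, ordered from left to right, the right cusps $q_{N+1},\dots,q_{N+c}$ of degree $1$, and invertible elements $t_1,\dots,t_c$ of degree $0$. An \emph{ungraded augmentation} is an algebra map to $\F$ that vanishes on the image of $\dd$. It is \emph{graded} if it also vanishes on all generators of nonzero degree.

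We use the following description from \cite[Section 5]{HR} and \cite{Su}. Given $x\in\F^N$, define differentials $\delta_0,\dots,\delta_N$ on $\F^{2c}$, starting with $\delta_0e_{2p-1}=\pm e_{2p}$. If $q_i=\sigma_k$, then $\delta_i$ is $\delta_{i-1}$ written in the basis in which $e_k,e_{k+1}$ are replaced by $e_{k+1},\,e_k\pm x_ie_{k+1}$. For suitable signs, substituting $x_i$ for $q_i$ gives, as long as the earlier $\dd q_i$ vanish,
$$\dd q_i=\pm\langle\delta_{i-1}e_k,e_{k+1}\rangle,\qquad \dd q_{N+p}=\pm t_p^{\pm1}\pm\langle\delta_Ne_{2p-1},e_{2p}\rangle .$$
The element $\dd q_i$ involves only crossings that come before $q_i$, and it involves no $t_p$ if $i\leq N$.

Let $X\subset\F^N$ be the set of $x$ with $\dd q_i=0$ for all $i\leq N$ and $\langle\delta_Ne_{2p-1},e_{2p}\rangle\neq0$ for all $p$. An ungraded augmentation is a point of $X$ together with arbitrary values on the right cusps. The graded augmentations form the subset $X^0\subset X$ where $x_i=0$ unless $|q_i|=0$.

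Sliding base points together only rescales generators \cite{NR}. So $X^0$ is the product of a torus with the usual variety of graded augmentations, defined with one base point per component, and the same linearized homologies occur.

The next statement is essentially the ruling decomposition of \cite[Theorem 3.4]{HR} and \cite{Su}. We include the argument because we need its compatibility with degrees.

\begin{proposition}\label{prop:strata}
The variety $X$ is a disjoint union of locally closed sets $X_\rho$, indexed by all rulings, with the following properties.
\begin{enumerate}
\item The rulings can be ordered so that the union of each final segment of the $X_\rho$ is closed.
\item $X_\rho$ is isomorphic to a product with a factor $\F^*$ for each switch and a factor $\F$ for each return. The coordinate of a return $q_i$ is $x_i$.
\item The $\F^*$-action $x_i\mapsto\lambda^{|q_i|}x_i$ preserves $X_\rho$, and the coordinate of $q_i$ has weight $|q_i|$.
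\item If $x\in X_\rho$, and $x_i=0$ whenever $m$ does not divide $|q_i|$, then $\rho$ is $m$-graded.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in X$, each $\delta_i$ is acyclic and strictly triangular. By \cite{Bar}, such a differential $\delta$ determines a matching: there is a basis in which $u_p$ is a nonzero multiple of $e_p$ plus later basis vectors, and $\delta u_p=u_{p'}$ for each matched pair $p<p'$. The strands $k$ and $k+1$ are matched exactly when $\langle\delta e_k,e_{k+1}\rangle\neq0$.

Consider a crossing $q_i=\sigma_k$. Up to a scalar and later basis vectors, $e_k\pm x_ie_{k+1}$ equals $u_k+yu_{k+1}$, where $y$ is a nonzero multiple of $x_i-\phi_i$ and $\phi_i$ depends only on $\delta_{i-1}$. The function $\phi_i$ is regular where $\delta_{i-1}$ has a given matching, since Gaussian elimination there divides only by nonvanishing pivots.

If $y=0$, the new matching is the transposed one. If $y\neq0$, put $u_k+yu_{k+1}$ in position $k+1$. When the partners of $k$ and $k+1$ lie on the same side of the crossing, also replace the higher partner by the corresponding combination of the two. This shows that the new matching is whichever of the old and the transposed matchings is not interlaced at $k,k+1$.

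Thus the matchings form a ruling, which defines the sets $X_\rho$. At a return $x_i$ is free, at a departure $x_i=\phi_i$, and at a switch $x_i-\phi_i$ is any nonzero number. This proves (2). For (1), order rulings lexicographically, with a switch before a departure. A departure is a closed condition among points with the same earlier matchings, so (1) follows by induction on the number of crossings.

The action in (3) rescales $\delta_i$ and the basis vectors, so it preserves the matchings. Hence $\phi_i$ has weight $|q_i|$. In (4), the $\delta_i$ are homogeneous for the grading by $\mu$ modulo $m$, so the $u_p$ can be chosen homogeneous. Then $\phi_i=0=x_i$ whenever $m$ does not divide $|q_i|$.
\end{proof}

Let $n_k$ be the number of $q_i$ of degree $k$, including right cusps, and put $b=n_{-1}-n_{-2}+n_{-3}-\cdots$. Give a generator of degree $k$ the weight $(-1)^k$ if $k\geq0$ and $(-1)^{k+1}$ if $k<0$. The total weight is $\tb+2b$. A pair from Lemma~\ref{lem:pairing} has weight $2$ if its return has degree $0$, and weight $0$ otherwise. So $\tb+2b=2\,\ret_0-\chi(\rho)$ for every graded ruling $\rho$.

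It follows that $X^0$ is the union, over graded $\rho$, of the irreducible affine varieties $X^0_\rho=X^0\cap X_\rho$, and that
\begin{equation}\label{eq:dim}
\dim X^0_\rho=c-\chi(\rho)+\ret_0=c+b+\tfrac12\bigl(\tb-\chi(\rho)\bigr).
\end{equation}

Now fix $\e\in X^0$. Substitute the values of the $t_p$, and take the elements $q_i-\e(q_i)$ as generators. The algebra becomes the tensor algebra of the graded vector space $C$ that they span, and $\dd=\dd_1+\dd_2+\cdots$ with $\dd_p\colon C\to C^{\otimes p}$. The linearized contact homology is $H_*(C,\dd_1)$. We write $h_k$ for its dimension in degree $k$, and $B^k\subset Z^k\subset C^k=(C_k)^*$ for the coboundaries and cocycles. For a knot we use two further results:
\begin{itemize}
\item Sabloff duality \cite{Sab}, \cite[Section 5]{NRSSZ}: $h_k=h_{-k}$ for $k\geq2$, and $h_1=h_{-1}+1$.
\item Leverson's theorem \cite{Lev}: the product $t_1\cdots t_c$ is constant on $X^0$.
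\end{itemize}

\subsection{Joining components}
We pass from links to knots by reversing the SZ-pinch move of \cite[Section 2.4]{CSP}.

\begin{proposition}\label{prop:join}
For every Legendrian link $\La$ with a Maslov potential, there is a Legendrian knot $\La'$ with rotation number zero such that $R^m_{\La'}=R^m_\La$ for all $m$ and $\tb(\La')+1=\tb(\La)+|\pi_0(\La)|$.
\end{proposition}

\begin{proof}
Choose two components. Repeated Reidemeister I moves create cusps with any prescribed potentials, and cusps can be dragged across other strands. So after an isotopy the front contains $r_kl_k$, where the two cusps lie on different components, and the lower strand of the right cusp has the same potential as the upper strand of the left cusp.

Replace $r_kl_k$ by $l_{k+2}\sigma_{k+1}r_k$. This merges the two components and adds one crossing of degree zero. That crossing is a switch in every ruling, since otherwise the strand $k+1$ would be matched with $k+3$ just before $r_k$. The switch is always allowed, so the old and new rulings correspond bijectively. Both $\chi$ and $|\pi_0|$ drop by one, so $j$ and $d$ are unchanged, while $\tb$ increases by one. Repeat until one component is left.
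\end{proof}

\section{Realization of families of ruling polynomials}\label{sec:construction}

Call a ruling \emph{proper} if none of its switches has degree $\pm1$. For $m\neq1$, every $m$-graded ruling is proper. A \emph{band} is a pair of adjacent strands over a generic value of $x$, where the upper potential exceeds the lower by one. A ruling \emph{closes} a band if it matches these two strands.

We build a knot with $n$ proper rulings, each singled out by a band, and then alter these rulings one at a time. The knot is modeled on the stacked copies of $m(9_{46})$ in \cite[Section 3.1]{CSP}, and the alteration uses the crossed connect sum introduced there.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a knot, let $Q^d$ be the sum of $z^{j(\rho)}$ over the rulings with $d(\rho)=d$. By Lemma~\ref{lem:necessary} these polynomials have the required form.

Conversely, suppose the $Q^d$ are given. List their monomials with multiplicity as pairs $(j_a,d_a)$, $0\leq a<n$, where $z^{j_a}$ comes from $Q^{d_a}$. Then $j_a$ is even, and $d_a=0$ if $j_a=0$. If $n=0$, take a stabilized unknot with rotation number zero, which has no rulings.

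If $n\geq1$, Proposition~\ref{prop:selector} gives a knot $S_n$ with exactly $n$ proper rulings $\rho_a$, all with $j=d=0$. It has bands $\beta_a$ such that $\rho_a$ is the only one of them that closes $\beta_a$. For each $a$, apply Proposition~\ref{prop:insert}, with $d=d_a$, at $j_a/2$ nearby copies of $\beta_a$. The resulting link has exactly $n$ proper rulings, and the one coming from $\rho_a$ has $(j,d)=(j_a,d_a)$. So its polynomials are the $P^m$, and Proposition~\ref{prop:join} turns it into a knot.

It remains to adjust $\tb$. For $k=1,2$, let $H_k$ be the Hopf link $l_1l_3\sigma_2^2r_1r_1$ with crossings of degrees $k$ and $-k$. Its two rulings have $(j,d)=(0,0)$ and $(2,k)$, so $R^m_{H_k}=1$ unless $m$ divides $k$. Also $\tb(H_k)+|\pi_0(H_k)|=2(-1)^k$. Ruling polynomials multiply under split union. Adding a split copy of $H_1$ before joining therefore lowers $\tb$ by $2$ and affects only $R^1$. Adding a copy of $H_2$ raises $\tb$ by $2$ and affects only $R^1$ and $R^2$.
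\end{proof}

\subsection{Stacks}
A \emph{stack} of height $h$ is a front $l_1l_3\cdots l_{2h-1}\,w\,r_1^{\,h}$, where $w$ is a word in the \emph{flips} and \emph{tests}
$$f_i=\sigma_{2i}\quad(1\leq i\leq h-1),\qquad \tau_i=\sigma_{2i+1}^2\quad(1\leq i\leq h-2).$$
The \emph{standard potential} is $-\lfloor p/2\rfloor$ on the strand in position $p$, between any two letters of $w$. With this potential, flips have degree $0$ and the two crossings of a test have degrees $1$ and $-1$.

A \emph{state} is a vector $x\in\{0,1\}^{h-1}$, and we set $x_0=x_h=0$. It stands for the matching obtained from $\{1,2\},\{3,4\},\dots$ by transposing $2i$ and $2i+1$ for each $i$ with $x_i=1$. In this matching:
\begin{itemize}
\item the pairs containing $2i$ and $2i+1$ are distinct, and are interlaced exactly when $x_i=1$;
\item the strands $2i+1$ and $2i+2$ are matched exactly when $x_i=x_{i+1}=0$.
\end{itemize}
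Hence a ruling with no switch in a test is the same as a sequence of states, starting and ending at $0$, that obeys two rules:
\begin{enumerate}
\item[(F)] At $f_i$, the entry $x_i$ changes by $1\to0$, by $0\to1$, or by $0\to0$. The last case is a switch.
\item[(T)] At $\tau_i$, we have $(x_i,x_{i+1})\neq(0,0)$, and the state is unchanged.
\end{enumerate}

\begin{lemma}\label{lem:checker}
Suppose that between two occurrences of $\tau_i$, each of $f_i$ and $f_{i+1}$ occurs exactly once. Under rules \textup{(F)} and \textup{(T)}, the values of $(x_i,x_{i+1})$ at the two tests are $(1,0)$ and $(0,1)$, in some order.
\end{lemma}

\begin{proof}
By (T), each of the two pairs contains a $1$. By (F), neither entry equals $1$ at both tests.
\end{proof}

\begin{proposition}\label{prop:selector}
For each $n\geq1$ there is a knot $S_n$ with exactly $n$ proper rulings $\rho_0,\dots,\rho_{n-1}$, all with $j=d=0$. It has bands $\beta_0,\dots,\beta_{n-1}$ such that $\rho_a$ closes $\beta_{a'}$ if and only if $a=a'$.
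\end{proposition}

\begin{proof}
Let $F=f_1f_2\cdots f_{2n-2}$, and let $S_n$ be the stack of height $2n-1$ with the standard potential and
$$w=F\,(\tau_1\tau_2\tau_3\cdots\tau_{2n-3})\,F\,(\tau_1\tau_3\tau_5\cdots\tau_{2n-3})\,F .$$
Each flip occurs an odd number of times, so $S_n$ is a knot. Its proper rulings are those with no switch in a test.

Let $x$ and $y$ be the states after the first and second $F$. Apply Lemma~\ref{lem:checker} for odd $i$. It shows that $x$ is a concatenation of $n-1$ blocks $10$ or $01$, and that $y$ is its complement. The tests with even index say exactly that a block $10$ of $x$ is never followed by a block $01$. So there are $n$ proper rulings $\rho_a$, given by
$$x=(01)^a(10)^{n-1-a},\qquad y=(10)^a(01)^{n-1-a}\qquad(0\leq a\leq n-1).$$
Each has one switch among the three occurrences of every $f_i$. Thus it has $2n-2$ switches of degree zero and $2n-1$ disks, and $j=d=0$.

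Let $\beta_{a'}$ consist of the strands $4a'+1$ and $4a'+2$ just after the second $F$. It is closed when $y_{2a'}=y_{2a'+1}=0$. For $\rho_a$, the first entry vanishes when $a'\leq a$ and the second when $a'\geq a$.
\end{proof}

\subsection{Altering one ruling}
Fix $d\in\{0,2,3,\dots\}$. Let $G_d$ be the stack of height $5$ with $w=F_1T_1F_2T_2F_3T_3F_4T_4F_5T_5F_6$, where
$$\begin{array}{c|cccccc}
s&1&2&3&4&5&6\\ \hline
F_s&f_1f_2&f_1f_2&f_1f_2f_3&f_1f_2f_3f_4&f_2f_3f_4&f_3f_4\\
T_s&\tau_1&\tau_1&\tau_1\tau_2&\tau_2\tau_3&\tau_3&
\end{array}$$
The flips $f_1,f_2,f_3,f_4$ occur $4,5,4,3$ times. So $G_d$ has three components, formed by the strands that start in positions $1$--$2$, $3$--$6$, and $7$--$10$. We give it the standard potential, shifted by $d$ on the third component. Let $\gamma$ be the band formed by the top two strands just after $F_1$. These two strands lie on different components.

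\begin{lemma}\label{lem:gadget}
The link $G_d$ has exactly two proper rulings. The ruling $\rho_{\mathrm{off}}$ does not close $\gamma$ and has two switches, both of degree $0$. The ruling $\rho_{\mathrm{on}}$ closes $\gamma$ and has six switches, four of degree $0$ and two of degree $\pm d$.
\end{lemma}

\begin{proof}
The flips $f_3$ have degree $\pm d$, and the other flips have degree $0$. All crossings in tests have degree $\pm1$, except possibly those of $\tau_2$ in $T_3$ and of $\tau_3$ in $T_5$.

Consider one of these two exceptional tests $\tau_i$, reached in a state $x$. Necessarily $(x_i,x_{i+1})\neq(0,0)$. Call the positions $2i,\dots,2i+3$ by the names $p_1,\dots,p_4$, so that the test acts on $p_2$ and $p_3$. Suppose that exactly one of its crossings is a switch, so that the test transposes $p_2$ and $p_3$ in the matching.
\begin{itemize}
\item If $(x_i,x_{i+1})=(1,0)$, then $p_1$ is now matched with $p_2$, which the next $f_i$ forbids. The case $(0,1)$ is symmetric.
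\item If $(x_i,x_{i+1})=(1,1)$, then $p_1$ is now matched with $p_4$, $p_2$ with a strand below $p_4$, and $p_3$ with a strand above $p_1$. The next $f_i$ and $f_{i+1}$ are therefore returns. After them, $p_2$ is matched with $p_3$, and $p_1$ with a strand below $p_4$. For $i=2$ this is forbidden by $\tau_2$ in $T_4$, and for $i=3$ it is forbidden by the right cusps.
\end{itemize}
So the test has either no switch or two, and in both cases it leaves the state unchanged. Two switches are allowed only if $(x_i,x_{i+1})=(1,1)$, since otherwise the pairs containing $p_2$ and $p_3$ are interlaced.

Every proper ruling therefore obeys (F) and (T). Apply Lemma~\ref{lem:checker} to $\tau_1$ in $T_1,T_2$ and in $T_2,T_3$, to $\tau_2$ in $T_3,T_4$, and to $\tau_3$ in $T_4,T_5$. It shows that $(1,1)$ occurs at no test, so there are no switches in tests. The four resulting $2\times2$ patterns overlap in a chain, which leaves two possibilities for the states at $T_1,\dots,T_5$:
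$$\rho_{\mathrm{off}}:\quad
\begin{array}{c|ccccc}
x_1&1&0&1&\cdot&\cdot\\ x_2&0&1&0&1&\cdot\\ x_3&\cdot&\cdot&1&0&1\\ x_4&\cdot&\cdot&\cdot&1&0
\end{array}
\qquad\qquad
\rho_{\mathrm{on}}:\quad
\begin{array}{c|ccccc}
x_1&0&1&0&\cdot&\cdot\\ x_2&1&0&1&0&\cdot\\ x_3&\cdot&\cdot&0&1&0\\ x_4&\cdot&\cdot&\cdot&0&1
\end{array}$$
A dot marks an entry that is $0$ because it comes before the first or after the last flip in its row. Both arrays obey (F) and (T). The numbers of switches at $f_1,f_2,f_3,f_4$ are $0,1,0,1$ for $\rho_{\mathrm{off}}$ and $2,1,2,1$ for $\rho_{\mathrm{on}}$. Finally, $\gamma$ is closed exactly when $x_1=0$ at $T_1$.
\end{proof}

\begin{proposition}\label{prop:insert}
Let $\beta$ be a band in a front $D$, and let $d\in\{0,2,3,\dots\}$. One can change $D$ in an arbitrarily small neighborhood of $\beta$ to obtain a front $D'$, with a bijection $\rho\mapsto\rho'$ between the proper rulings of $D$ and $D'$ such that
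$$\bigl(j(\rho'),d(\rho')\bigr)=
\begin{cases}
\bigl(j(\rho)+2,\ \gcd(d(\rho),d)\bigr)&\text{if $\rho$ closes $\beta$,}\\
\bigl(j(\rho),\ d(\rho)\bigr)&\text{otherwise.}
\end{cases}$$
Outside this neighborhood, $\rho$ and $\rho'$ close the same bands.
\end{proposition}

\begin{proof}
Place a small copy of $G_d$ in the complement of $D$, with $\gamma$ directly below $\beta$. Shift its potential so that $\gamma$ and $\beta$ have the same potentials. Number the four strands of $\beta$ and $\gamma$ from $1$ to $4$, and insert $\sigma_2\sigma_1\sigma_3\sigma_2$. These crossings have degrees $-1,0,0,1$. The insertion splices the two components through $\gamma$ into $D$, so $D'$ has one more component than $D$.

In a proper ruling of $D'$, neither $\sigma_2$ is a switch. A ruling path can pass between $D$ and $G_d$ only at the inserted crossings. If it does, so does its companion, because the two paths share both cusps. There are three cases.

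\emph{Exactly one of $\sigma_1,\sigma_3$ is a switch.} Then exactly one path passes from $G_d$ to $D$, which is impossible.

\emph{Neither is a switch.} Then two paths pass from $G_d$ to $D$ and two pass from $D$ to $G_d$, and each two are companions. Such a ruling is obtained from a ruling of $D$ closing $\beta$ and a ruling of $G_d$ closing $\gamma$, by exchanging the right halves of the two disks through the bands. Every such pair gives a ruling of $D'$.

\emph{Both are switches.} Then no path changes sides, and we obtain rulings of $D$ and of $G_d$. Between the two crossings $\sigma_2$, the paths of $\beta$ are in positions $1,3$ and those of $\gamma$ in positions $2,4$. The other paths of $G_d$ follow directly below, and the other paths of $D$ lie outside this whole block. If $\beta$ is closed, the pairs at $\sigma_1$ are interlaced. If $\gamma$ is closed, the pairs at $\sigma_3$ are interlaced. If neither is closed, the pairs at both crossings are nested or disjoint. So this case gives exactly the pairs of rulings closing neither band.

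In the last two cases, every other switch involves two disks of $D$ or two disks of $G_d$, and it is allowed in $D'$ exactly when it was allowed before. By Lemma~\ref{lem:gadget}, each proper ruling $\rho$ of $D$ thus has a unique proper extension $\rho'$.

If $\rho$ closes $\beta$, the extension uses $\rho_{\mathrm{on}}$ and adds five disks and six switches. So $j$ increases by $2$, and the new switches have degrees $0$ and $\pm d$. Otherwise it uses $\rho_{\mathrm{off}}$ and adds five disks and four switches, all of degree $0$, so $j$ is unchanged.
\end{proof}

\section{Obstructions}\label{sec:obstruction}

We return to the notation of Section~\ref{sec:aug}. To prove Theorem~\ref{thm:lch}, we show that a ruling accounts for only part of the linearized homology, and that the remaining classes deform the augmentation out of its piece $X_\rho$.

\subsection{Deforming a graded augmentation}
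Let $\La$ be a knot and let $\e\in X^0_\rho$. Let $\Theta\subset C^*$ be the tangent space of $X_\rho\times\F^c$ at $\e$, where the second factor records the values on the right cusps. By Proposition~\ref{prop:strata}, $\Theta$ is a graded subspace with $\dim\Theta^k=n_k-\dep_k$.

For $k\neq0$, the generators of degree $k+1$ are crossings, and their differentials vanish on $X$. Hence $\Theta^k\subset Z^k$. Put
$$\alpha_k=\dim Z^k-\dim\Theta^k\qquad(k\neq0).$$

\begin{lemma}\label{lem:half}
For every $k\geq1$, we have $\alpha_k+\alpha_{-k}=h_{-k}$.
\end{lemma}

\begin{proof}
Since $n_k=\dim Z^k+\dim B^{k+1}$, we have $\dep_k=\dim B^{k+1}+\alpha_k$ for $k\neq0$. We also have $\ret_k=\dim Z^k-\alpha_k$ for $k\neq0,1$. Substituting into \eqref{eq:pairing} gives, for $k\geq1$,
$$\alpha_k+\alpha_{-k}+\alpha_{k+1}+\alpha_{-k-1}=h_{-k}+h_{k+1}=h_{-k}+h_{-k-1},$$
where the last step is Sabloff duality. The claim holds for large $k$, and follows by downward induction.
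\end{proof}

Now suppose that $-K<0$ is the lowest degree with $h_{-K}\neq0$. By duality, $h_p=0$ whenever $|p|>K$. The next lemma is the usual order-by-order solution of a Maurer--Cartan equation. When $K=1$ there is one possible obstruction, which we avoid by using the triangularity of $\dd$; compare \cite[Section 2]{NRSS}.

\begin{lemma}\label{lem:deform}
There are subspaces $U^K=Z^K$ and $B^{-K}\subsetneq U^{-K}\subset Z^{-K}$ with the following property. For $k=\pm K$ and $v_1\in U^k$, there are $v_i\in C^{ik}$, $i\geq2$, such that $\e+v_1+v_2+\cdots$ is an ungraded augmentation.
\end{lemma}

\begin{proof}
If $K\geq2$, put $U^{-K}=Z^{-K}$. If $K=1$, let $C^{(p)}$ be the subcomplex spanned by the first $p$ generators, and take the least $p$ for which $H_{-1}(C^{(p)})\to H_{-1}(C)$ is onto. Let $U^{-1}$ consist of the cocycles whose restriction to $C^{(p-1)}$ is a coboundary. By minimality of $p$, it strictly contains $B^{-1}$.

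Extend each $v\in C^*$ multiplicatively to the tensor algebra. We need $v\circ\dd=0$ on $C$. Suppose that $v=v_1+\dots+v_{i-1}$ has been chosen so that $v\circ\dd$ vanishes on $C_{lk+1}$ for $1\leq l<i$. This holds for $i=2$ because $v_1$ is a cocycle. For degree reasons, $v\circ\dd$ also vanishes in every degree that is not of the form $lk+1$ with $l\geq1$.

Let $\theta$ be the restriction of $v\circ\dd$ to $C_{ik+1}$. We claim that $\theta$ is a cocycle. For $y\in C_{ik+2}$, the identity $v(\dd\dd y)=0$ expresses $\theta(\dd_1y)$ as a combination of terms
$$v(\dd y_a)\prod_{a'\neq a}v(y_{a'}),$$
coming from words $y_1\cdots y_r$ of degree $ik+1$ with $r\geq2$. If the product is nonzero, each $|y_{a'}|$ with $a'\neq a$ is a positive multiple of $k$. Then $|y_a|=lk+1$ with $l<i$, and $v(\dd y_a)=0$. This proves the claim.

If $\theta$ is a coboundary, choose $v_i$ with $v_i\circ\dd_1=-\theta$. Adding $v_i$ to $v$ then completes the inductive step. This is automatic if $|ik+1|>K$, which holds unless $k=-1$ and $i=2$.

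In that case $\theta=(v_1\otimes v_1)\circ\dd_2$, and it suffices to show that $\theta(y)=0$ for every cycle $y\in C^{(p)}$ of degree $-1$. The element $\dd_2y$ lies in $C^{(p-1)}\otimes C^{(p-1)}$, and it is a cycle there because $\dd^2=0$ and $\dd_1y=0$. On this complex $v_1\otimes v_1$ is a coboundary, by the definition of $U^{-1}$. Hence $\theta(y)=0$.

The process stops because $C$ is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lch}]
We may assume that the field is algebraically closed and the front is plat. Suppose that $R^K_\La=R^0_\La$, so that every $K$-graded ruling is graded. Let $k=\pm K$, let $v_1\in U^k$, and take the $v_i$ from Lemma~\ref{lem:deform}. Let $x(\lambda)\in\F^N$ be the values of
$$\e+\lambda v_1+\lambda^2v_2+\cdots$$
on the crossings.

The points $x(\lambda)$ with $\lambda\neq0$ form one orbit of the $\F^*$-action, so they lie in a single piece $X_{\rho'}$. By Proposition~\ref{prop:strata}(4) the ruling $\rho'$ is $K$-graded, and hence graded. Its switch coordinates therefore have weight zero, and are constant along the orbit. Its return coordinates are polynomials in $\lambda$.

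By Proposition~\ref{prop:strata}(2), the whole curve $x(\lambda)$ lies in $X_{\rho'}$, including $x(0)=\e$. So $\rho'=\rho$ and $v_1\in\Theta^k$. We have shown that $U^{\pm K}\subset\Theta^{\pm K}$. Hence $\alpha_K=0$ and $\alpha_{-K}<h_{-K}$, which contradicts Lemma~\ref{lem:half}.
\end{proof}

\subsection{Internal zeros}
The following lemma applies to links as well as knots.

\begin{lemma}\label{lem:step}
Suppose that at some $\e\in X^0_\rho$, the local dimension of $X^0$ exceeds $\dim X^0_\rho$. Then there is a graded ruling $\rho'$ with $j(\rho')=j(\rho)+2$.
\end{lemma}

\begin{proof}
Remove the pieces of $X^0$ one at a time, in the order of Proposition~\ref{prop:strata}(1), stopping just before $X^0_\rho$. Each piece is open in what remains when it is removed. At the end, the local dimension at $\e$ is $\dim X^0_\rho$.

Removing a piece $W$ can lower the local dimension only if $\overline W$ is a component of maximal dimension through $\e$. The local dimension then drops by exactly one, because the complement of the affine open set $W$ in $\overline W$ has pure codimension one. So some piece has dimension $\dim X^0_\rho+1$, and \eqref{eq:dim} gives the claim.
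\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For a knot, \eqref{eq:dim} says that $\dim X^0_\rho-(c+b+\tb)=\frac12\bigl(j(\rho)-\tb-1\bigr)$.

(1) Let $\e\in X^0$. By Theorem~\ref{thm:lch} and duality, $h_k=0$ for $|k|\geq2$. Hence $\dim\dd_1C_2=n_2-n_3+\cdots$.

Near $\e$, the variety $X^0\subset\F^{n_0}$ is defined by the functions $g_y(x)=x(\dd y)$, where $y$ runs over the span of the $n_1-c$ crossings of degree $1$. Let $I$ be the ideal they generate in the local ring at $\e$, and let $\mathfrak m$ be the maximal ideal. For $y\in C_2$, evaluating $\dd\dd y=0$ as in Lemma~\ref{lem:deform} shows that $g_{\dd_1y}\in\mathfrak mI$. By Nakayama's lemma, $I$ is generated by $n_1-c-\dim\dd_1C_2$ elements. So the local dimension of $X^0$ at $\e$ is at least
$$c+n_0-n_1+n_2-\cdots=c+b+\tb .$$
If $j(\rho)<\tb+1$, this exceeds $\dim X^0_\rho$, and Lemma~\ref{lem:step} applies.

(2) Now every ruling is graded, so (1) applies. It remains to show that $j(\rho)\leq\tb+1$ for every $\rho$.

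By Theorem~\ref{thm:lch}, every $\e\in X^0$ has $h_k=0$ for $k<0$. By duality $h_1=1$ and $h_k=0$ for $k\geq2$, so $h_0=\tb+1$. Also $\dim B^0=b$, and hence $\dim Z^0=\tb+1+b$.

The space $Z^0$ is the Zariski tangent space at $\e$ of the fiber of $(t_1,\dots,t_c)\colon X^0\to(\F^*)^c$. By Leverson's theorem, the image of this map has dimension at most $c-1$. Therefore $\dim X^0\leq c+b+\tb$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $V$ be the variety of graded augmentations over $\C$, with one base point per component. Given an augmentation and arbitrary values of a dg-homotopy on the generators of degree $-1$, there is a unique augmentation at the other end of the homotopy. It is defined inductively, and depends polynomially on these data \cite[Section 2]{NRSS}.

So the set of augmentations homotopic to points of an irreducible component $Y\subset V$ is the image of $Y\times\C^{n_{-1}}$. This set is irreducible and contains $Y$, so it equals $Y$. The components of $V$ thus have closed images in the quotient, and these images are proper subsets if $V$ is reducible. Under our hypothesis $V$ is therefore irreducible, and so is $X^0$.

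Two disjoint locally closed subsets of $X^0$ cannot both be dense. So exactly one piece $X^0_\rho$ has the top dimension, and $R^0_\La$ is monic by \eqref{eq:dim}. Lemma~\ref{lem:step} applies to every other piece, so $R^0_\La$ has no internal zeros.
\end{proof}

\end{document}
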